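# Throughput of an arbitrary number of coupled channels with blockage: a sharp efficiency criterion and a discontinuous jamming transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Markovian model of Barré, Page, Talbot and Viot, in which a Poisson stream of intensity $\Lambda$ is shared among the open members of a bundle of $N_c$ channels. An occupied channel discharges particles at rate $\mu$, blocks when it holds $N$ of them, and reopens at rate $\mu^*$. We obtain the low- and high-intensity expansions of the throughput for all $N_c$ and $N$, which proves and extends a conjecture of these authors. For $N=2,3$ with any $N_c\ge2$, and for any $N$ with $N_c\ge N^2$, we prove that coupled channels outperform independent ones at every intensity if and only if $\mu^*/\mu\ge(N-1)/N^2$, whatever the routing among open channels. This criterion fails for two channels with a large threshold. Finally, for $N=2$ and $N_c\to\infty$, we prove that the throughput per channel drops discontinuously at a critical intensity if and only if $\mu^*/\mu<1/4$.

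## 1. Introduction

A narrow channel can hold only a limited number of particles before it clogs. When several channels are fed by one source, the flux refused by a clogged channel can be diverted to the others. This saves particles, but it also brings the other channels closer to their own limit. The same competition between load sharing and cascading failure occurs in fibre bundles [1] and power grids [2]. In loss networks it is known to produce bistability [3, 4].

Stochastic models of blockage by excess occupancy were introduced by Gabrielli, Talbot and Viot [5], and extended to bundles with permanent blockages in [6]. Markovian versions with temporary blockages were proposed in [7, 8]. Barré et al. [7] solved the bundle with threshold $N=2$ for $N_c\le4$ channels, and conjectured the limiting behaviour of the throughput for general $N_c$. From these solutions and expansions they concluded that coupling is always beneficial when $\mu^*/\mu>1/4$. In later work with fixed transit and blockage times [9], they solved the case $N=1$, and their simulations for $N=10$ showed an abrupt drop of the throughput in large bundles. To our knowledge, neither the comparison at all intensities nor the drop has been established for bundles of arbitrary size with $N\ge2$.

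Here we avoid solving the master equation and work with the mean time between two complete blockages of the bundle. Sections 2 and 3 set up the problem. Section 4 proves the conjectured expansions and the discontinuous transition. Section 5 proves the efficiency criterion and shows that it has limits. The tools are standard: drift functions and reward comparisons [10], monotone coupling [11], and a large deviation theorem [12].

## 2. Model

We write $n=N_c$ and take $n,N\ge2$. Channel $a$ holds $X_a\in\{0,\dots,N\}$ particles, and is blocked when $X_a=N$. Let $n_0$, $b$ and $K$ be the numbers of empty, occupied but open, and blocked channels, and let $M=n_0+b$. The transitions are those of [7]:

- each open channel gains a particle at rate $\Lambda/M$;
- each occupied open channel loses one at rate $\mu$, whatever its occupancy;
- each blocked channel is emptied at rate $\mu^*$.

Particles are rejected only when $M=0$, a state that we call the *jam*. By a *general routing* we mean that each arrival goes to an open channel with probabilities that may depend in any way on the configuration. Unless stated otherwise, the routing is uniform. We set

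$$\lambda=\frac{\Lambda}{n},\qquad \kappa=\frac{\mu^*}{\mu},\qquad r=\frac{\mu}{\Lambda},\qquad s=\frac{\mu^*}{\Lambda},\qquad \rho=nr=\frac{\mu}{\lambda}.$$

Time is measured in units of $1/\Lambda$, except where we refer to physical time. The generator is $\mathcal L$. We often use Dynkin's formula, $\mathbb EF(X_\tau)-F(X_0)=\mathbb E\int_0^\tau\mathcal LF\,dt$.

The number of free places is $W=\sum_a(N-X_a)$. It vanishes only in the jam, and for $W>0$ any routing gives

$$\mathcal LW=-1+rb+NsK. \tag{1}$$

A jam lasts a mean physical time $1/(n\mu^*)$ and ends with the opening of one empty channel. Let $A$ be the mean time from that moment to the next jam. The renewal theorem gives the stationary throughput $J=\Lambda P(M>0)$ as

$$\frac nJ=\frac1\lambda+\frac1{\mu^*A}. \tag{2}$$

## 3. Single channel models

We recall the solution for an isolated channel [7], fed with intensity $x$. Put $z=\mu/x$. Starting empty, the channel spends a mean physical time $(1+z+\dots+z^{N-1-i})/x$ in state $i$ before it blocks. These times add up to $S(z)/x$, where

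$$S(z)=\sum_{i=0}^{N-1}(N-i)z^i .$$

Its throughput at intensity $\lambda$ therefore satisfies

$$\frac1{j(\lambda)}=\frac1\lambda+\frac1{\mu^*S(\rho)}. \tag{3}$$

By (2) and (3), the gain from coupling, $\Delta J=J-nj(\lambda)$, has the sign of $A-S(\rho)$.

For $N=2$ and $\kappa<1/4$, the function $j$ exceeds its limit $2\mu^*$ exactly when $\lambda>\lambda_1$, and it has a maximum $j_{\max}$, with

$$\lambda_1=\frac{2\mu^*}{1-4\kappa},\qquad j_{\max}=\frac{\mu\sqrt\kappa}{2(1-\sqrt\kappa)} .$$

## 4. Multi-channel models

### 4.1. Arbitrary $N_c$ and $N$

Fill an empty bundle by adding $nN$ particles one at a time, each to a uniformly chosen open channel, with no exits. Let $b_k$ and $K_k$ be the values of $b$ and $K$ after $k$ additions.

**Result 1.** *For all $n$ and $N$, as $\Lambda\to0$,*

$$J=\Lambda-f\Lambda^{nN+1}+O(\Lambda^{nN+2}),\qquad f=\mathbb E\prod_{k=1}^{nN}\frac1{\mu b_k+\mu^*K_k}>0, \tag{4}$$

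*and as $\Lambda\to\infty$,*

$$J=nN\mu^*+\frac{n\mu^*}{\Lambda}\left[(N-1)\mu-N^2\mu^*\right]+O(\Lambda^{-2}). \tag{5}$$

For $N=2$ these are the conjectures (20) and (21) of [7], with the coefficient $f$ now identified. For $n=N=2$ there are two filling sequences up to symmetry. They give $f=(2\mu+\mu^*)/[8(\mu\mu^*)^2(\mu+\mu^*)]$, as found in [7].

To prove (4), let $Q=nN-W$ be the number of particles and $\pi$ the stationary law. Balancing the currents between $\{Q\le k\}$ and $\{Q>k\}$ gives

$$\min(\mu,\mu^*)\,\pi(Q=k+1)\le\Lambda\,\pi(Q=k).$$

Hence $\pi(Q=k)=O(\Lambda^k)$. The balance equation of a state $\xi$ with $k\ge1$ particles then reads

$$[\mu b(\xi)+\mu^*K(\xi)]\,\pi(\xi)=\Lambda\sum_{\xi'}\frac{\pi(\xi')}{M(\xi')}+O(\Lambda^{k+1}),$$

where $\xi'$ runs over the states that lead to $\xi$ by one arrival. Iterating from the empty state, whose probability is $1-O(\Lambda)$, gives $P(M=0)=f\Lambda^{nN}+O(\Lambda^{nN+1})$.

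To prove (5), apply Dynkin's formula to (1), which gives $A=N+\mathbb E\int(rb+NsK)\,dt$. The means of $\int b\,dt$ and $\int K\,dt$ solve finite linear systems that are nonsingular at $r=s=0$. At that point the single open channel fills in $N$ steps, and the two means are $N-1$ and $N(n-1)$. Thus, for any routing,

$$A=N+(N-1)r+(n-1)N^2s+O(\Lambda^{-2}). \tag{6}$$

Substitution in (2) gives (5).

### 4.2. $N=2$ and $N_c\to\infty$

**Result 2.** *Let $N=2$ and let $n\to\infty$ at fixed $\lambda$. There is a critical intensity $\lambda_c$ such that*

$$\frac Jn\to\lambda\quad(\lambda<\lambda_c),\qquad \frac Jn\to2\mu^*\quad(\lambda>\lambda_c).$$

*If $\kappa\ge1/4$, then $\lambda_c=2\mu^*$ and the limit is continuous. If $\kappa<1/4$, then*

$$2\mu^*<\lambda_c<j_{\max},$$

*so the limit drops at $\lambda_c$. In this case the rejection probability is exponentially small in $n$ for $\lambda<\lambda_c$.*

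The mean-field condition for a state with few rejections is $j(x)=\lambda$, where $x$ is the intensity per open channel. For $\kappa<1/4$ it has solutions up to $\lambda=j_{\max}$. The stationary system therefore jams strictly before this state disappears.

**An exact drift identity.** Define $Y=W+rM(M+1)/2$. An arrival blocks a channel at rate $b/M$, and this lowers the second term by $rM$. The resulting drift $-rb$ cancels the term $rb$ in (1). Hence

$$\mathcal LY=\Phi-\mathbf 1_{M>0},\qquad \Phi=s(n-M)[2+r(M+1)]. \tag{7}$$

In particular $J=\Lambda\langle\Phi\rangle$, where the brackets denote the stationary average. Uniformly in $m=M/n$,

$$\Phi=\phi(m)+O(1/n),\qquad \phi(m)=\kappa\rho(1-m)(2+\rho m).$$

The maximum of $\phi$ on $[0,1]$ is $2\kappa\rho$ if $\rho\le2$, and $\kappa(2+\rho)^2/4$ otherwise.

**The case $\kappa\ge1/4$.** For $\lambda\ge2\mu^*$ we have $\rho\le2$, so (7) gives $J/n\le2\mu^*+O(1/n)$. Also $J/n\le\lambda$ always.

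For the lower bound, note that on bounded sets $W$ converges to a random walk with steps $-1$ at rate $1$ and $+2$ at rate $\mu^*/\lambda$. By Fatou's lemma, $\liminf A$ is at least the mean time this walk takes from $2$ to $0$. That time is $2/(1-2\mu^*/\lambda)$ if $\lambda>2\mu^*$, and infinite otherwise. Equation (2) now gives $J/n\to\min(\lambda,2\mu^*)$.

In the rest of this section $\kappa<1/4$.

**Monotonicity.** Write the exits and releases of a channel as two maps of its states $(0,1,2)$. The map to $(0,0,0)$ acts at rate $\mu^*$, and the map to $(0,0,2)$ at rate $\mu-\mu^*$. An arrival is the map to $(1,2,2)$. All three maps preserve order, and the arrival intensity of a channel increases when other channels block.

Consider two systems whose intensities per open channel are nonincreasing functions of $M$, the first function being the smaller. Use the same exit and release clocks in both, and share arrivals as far as the rates allow. This preserves the inequalities $X_a\le X'_a$ for all $a$.

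It follows that $A/\Lambda$ is nonincreasing in $\lambda$. We define

$$\lambda_c=\sup\{\lambda:\ \liminf_{n\to\infty}n^{-1}\ln A>0\}.$$

For $\lambda<\lambda_c$, equation (2) shows that the rejection probability is exponentially small and that $J/n\to\lambda$.

**Bounds on $\lambda_c$.** Take $\lambda\in[2\mu^*,j_{\max}]$. Below, $c$ and $C$ denote positive constants that depend only on $\kappa$.

We have $M\le Y\le(2+\rho)M$. The jumps of $Y$ are at most $2+\rho$ in size, and their total rate is at most $1+\rho$. Outside the jam, arrivals produce jumps of size at least $1$ at rate $1$. Since $v^2/3\le e^v-1-v\le v^2$ for $|v|\le1$, we obtain for $M>0$ and small $|\gamma|$

$$\gamma(\Phi-1)+\frac{\gamma^2}3\le e^{-\gamma Y}\mathcal Le^{\gamma Y}\le\gamma(\Phi-1)+C\gamma^2. \tag{8}$$

At $\lambda=2\mu^*$ we have $\phi=(1-m)(1+m/4\kappa)$, which exceeds $1$ for $0<m<1-4\kappa$. Put $y=(1-4\kappa)/4$. Given a small $\eta>0$, take $\lambda$ slightly above $2\mu^*$ and $n$ large, so that

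$$\Phi-1\ge-\eta\quad(Y\le2yn),\qquad \Phi-1\ge c\quad(yn\le Y\le2yn).$$

By (8), $e^{3\eta Y}$ is a submartingale while $0<Y\le2yn$. Starting just after a jam, $Y$ therefore exceeds $2yn$ before the next jam with probability at least $c_\eta e^{-6\eta yn}$, where $c_\eta>0$ does not depend on $n$.

For a small $\gamma>0$ independent of $\eta$, equation (8) also gives $\mathcal Le^{-\gamma Y}\le0$ for $yn\le Y\le2yn$, and $\mathcal Le^{-\gamma Y}\le Ce^{-2\gamma yn}$ for $Y>2yn$. By Dynkin's formula, the mean time to return below $yn$ is at least $(e^{\gamma yn}-1)/C$. Choosing $6\eta<\gamma$ makes $A$ exponentially large. Thus $\lambda_c>2\mu^*$.

At $\lambda=j_{\max}$ we have $\max\phi=1$ and $\phi(0)<1$. There is therefore $y'>0$ with the following property. Given a small $\eta>0$, for $\lambda$ slightly below $j_{\max}$ and $n$ large,

$$\Phi-1\le\eta\quad\text{everywhere},\qquad \Phi-1\le-c\quad(Y\le y'n).$$

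Starting just after a jam, $Y$ leaves $(0,y'n]$ in a bounded mean time, by (7). It leaves through the top with probability at most $Ce^{-\gamma y'n}$, because $e^{\gamma Y}$ is a supermartingale there for a small fixed $\gamma>0$.

Moreover (8) gives $\mathcal Le^{-6\eta Y}\ge6\eta^2e^{-6\eta(2+\rho)n}$ outside the jam. So the mean time to jam from any state is at most $e^{6\eta(2+\rho)n}/(6\eta^2)$. For small $\eta$ it follows that $A$ is bounded. Thus $\lambda_c<j_{\max}$.

**The jammed phase.** Fix $\lambda'>\lambda>\lambda_c$ and put $\theta=\lambda'/\lambda$. We must show that $J/n\to2\mu^*$ at intensity $\lambda'$. By the definition of $\lambda_c$, we have $A\le e^{o(n)}$ at intensity $\lambda$ along a subsequence of $n$.

Take any $\delta>0$ with $\mu^*+\mu\delta\le\lambda/2$, and a much smaller $\epsilon>0$. Introduce an auxiliary system whose intensity per open channel is $x(M/n)$, where

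$$x(m)=\frac{\lambda'}m\quad(m\ge\epsilon),\qquad x(m)=\frac{\lambda'(2\epsilon-m)}{\epsilon^2}\quad(m\le\epsilon).$$

This function is $C^1$, decreasing, and at most $\lambda'/m$. On the set $U=\{W>2\epsilon n\}$, the auxiliary system coincides with the bundle at intensity $\lambda'$.

We compare the jump probabilities at $\lambda'$ and $\lambda$ in a state with $0<W<\delta n$. Put $\Lambda=n\lambda$ and $R=\mu b+\mu^*K$, so that $R\le\Lambda/2$. The arithmetic–geometric mean inequality gives

$$\frac{\theta\Lambda+R}{\Lambda+R}\ge\theta^{\Lambda/(\Lambda+R)}\ge\theta^{2/3}.$$

On passing from $\lambda$ to $\lambda'$, the probability of an arrival is thus multiplied by at most $\theta^{1/3}$, and that of any other jump by at most $\theta^{-2/3}$. In both cases the factor is at most $\theta^{-\Delta W/3}$, where $\Delta W$ is the change in $W$. This bound multiplies along paths.

Let $\xi$ be a state through which $U$ can be entered, so that $2\epsilon n<W(\xi)\le2\epsilon n+2$. Let $t(\xi)$ be the mean physical time that the auxiliary system spends in $\{W\ge\delta n\}$ before leaving $U$. Apply the path bound until $W$ first reaches $\delta n$ or more, and use monotonicity afterwards. This gives

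$$t(\xi)\le\theta^{-[(\delta-2\epsilon)n-2]/3}\,T(\xi),$$

where $T(\xi)$ is the mean physical time to jam at intensity $\lambda$.

The state with $M(\xi)$ empty channels and all others blocked lies below $\xi$, up to a permutation. It is reached just after a jam by fewer than $2\epsilon n+2$ consecutive releases. Each of these has probability at least $p_0=\mu^*/[2(\lambda+\mu^*)]$. By monotonicity,

$$T(\xi)\le p_0^{-2\epsilon n-2}A/\Lambda .$$

The set $U$ is entered at a physical rate at most $n\mu$. The stationary law $\pi'$ of the auxiliary system therefore satisfies $\pi'(W\ge\delta n)\le n\mu\max_\xi t(\xi)$. For small $\epsilon$, this is exponentially small along the subsequence.

To pass to all $n$ we use Theorem 2.2 of Borkar and Sundaresan [12]. It concerns $n$ particles on a finite irreducible graph, whose jump rates are positive Lipschitz functions of the empirical measure. Call two measures equivalent if the quasipotential between them vanishes in both directions. The theorem assumes that finitely many equivalence classes contain all the $\omega$-limit sets of the mean-field equation, each limit set lying in one class. It states that the stationary empirical measures then obey a large deviation principle with speed $n$.

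For the auxiliary system the rates are positive and Lipschitz. With $m_0=n_0/n$, the mean-field equation is

$$\dot m=\mu^*(1-m)-x(m)(m-m_0),\qquad \dot m_0=\mu^*(1-m)+\mu(m-m_0)-x(m)m_0 .$$

Its Jacobian has nonnegative off-diagonal entries, since $\mu>\mu^*$ and $x'\le0$. Every solution of such a planar system is eventually monotone [13], and so converges to an equilibrium. Equilibria solve $m=j(x(m))/x(m)$. This equation is rational in $m$ on each of $[0,\epsilon]$ and $[\epsilon,1]$, and it fails at $m=0$ and $m=1$. There are therefore finitely many equilibria, and the theorem applies.

The large deviation lower bound, combined with our subsequence estimate, shows that the rate function is bounded away from zero on the open set $\{W/n>\delta\}$. The upper bound then gives $\pi'(W\ge2\delta n)\to0$ along all $n$. By monotonicity the same holds for the bundle at intensity $\lambda'$. Since $\delta$ is arbitrarily small, $\langle W\rangle/n\to0$. Finally,

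$$\frac Jn=\frac{\mu\langle b\rangle+2\mu^*\langle K\rangle}n\to2\mu^*,$$

which completes the proof of Result 2.

## 5. Optimized transport

We now compare coupled and independent channels with the same total intensity. Put $\kappa_N=(N-1)/N^2$. Equation (6) gives

$$A-S(\rho)=(n-1)N^2(\kappa-\kappa_N)\,r+O(\Lambda^{-2}). \tag{9}$$

So coupling can be beneficial at all intensities only if $\kappa\ge\kappa_N$. The question is whether this condition is sufficient.

**A sharp criterion.**

**Result 3.** *Suppose that $N\in\{2,3\}$, or that $n\ge N^2$. For any routing, $\Delta J>0$ for every $\Lambda>0$ if and only if $\mu^*/\mu\ge(N-1)/N^2$.*

It remains to prove sufficiency. Put $s_0=\kappa_Nr\le s$. For a nonnegative sequence $d$, write $\sigma(w)=d(w+1)+\dots+d(w+N)$. Suppose that every configuration with $W=w>0$ satisfies

$$d(w)\le1+(b+K)\,s_0\sigma(w)+b\,[\,r\,d(w+1)-s_0\sigma(w)\,]. \tag{10}$$

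Then $F=\sum_{w=1}^Wd(w)$ obeys $\mathcal LF\ge-1$ outside the jam, and Dynkin's formula gives

$$A\ge d(1)+\dots+d(N). \tag{11}$$

Every path to the jam visits $W=1$, so (11) is strict if (10) is strict at $w=1$. To check (10) we use two facts. With $q=\lfloor w/N\rfloor$, we have $b+K\ge n-q$. Also $b\ge1$ unless $N$ divides $w$.

Let $\alpha=1-1/N$, so that $Ns_0=\alpha r$, and let $(n)_k$ be the falling factorial. Define

$$D_q=\sum_{k\ge0}(n-q)_k(\alpha r)^k\quad(q\le n),\qquad D_q=1\quad(q>n).$$

These are reciprocals of Erlang loss probabilities, and $D_q=1+(n-q)\alpha rD_{q+1}$ for $q\le n$. We choose

$$d(w)=D_{\lfloor w/N\rfloor}+\frac rN\mathbf 1_{w<N}.$$

This sequence is nonincreasing, so $\alpha rD_{q+1}\le s_0\sigma(w)\le\alpha r\,d(w+1)$. The right side of (10) is therefore at least $D_q+br\,d(w+1)/N$. This proves (10) for $w\ge N$. For $w<N$ it proves the strict inequality, because $b\ge1$ and $d(w+1)\ge D_1>1$. Hence

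$$A>(N-1)D_0+D_1+\alpha r=N+(N-1)\rho+\sum_{k\ge2}\alpha^k\Big(N-\frac kn\Big)(n)_kr^k. \tag{12}$$

For $N=2$ this already gives $A>2+\rho=S(\rho)$, for every $n$.

For larger $N$, it suffices that each term of (12) with $2\le k\le N-1$ be at least $(N-k)\rho^k$. This is the inequality

$$\Big(1-\frac k{nN}\Big)\prod_{i=1}^{k-1}\Big(1-\frac in\Big)\ge\frac{1-k/N}{\alpha^k}=\prod_{i=1}^{k-1}\Big(1-\frac i{(N-i)(N-1)}\Big).$$

Let $n\ge N^2$. Absorb the first factor on the left into the factor $i=k-1$, using $k\le2(k-1)$. The left side is then at least $\prod_i[1-i(1+2/N)/n]$. The inequality follows factor by factor from

$$\frac{1+2/N}{n}\le\frac{N+2}{N^3}\le\frac1{(N-1)^2}.$$

For $N=3$ and arbitrary $n$, we have $s_0=2r/9$ and we use another sequence. Take $d(w)=1$ for $w\ge7$, and

$$d(6)=1+\tfrac23(n-2)r,\qquad d(5)=d(4)=d(6)+r,\qquad d(3)=1+(n-1)s_0\sigma(3),$$

$$d(w)=1+r\,d(w+1)+(n-1)s_0\sigma(w)\qquad(w=2,1).$$

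The bracket in (10) is nonnegative for $w\ge3$, since $d$ is nonincreasing from $4$ onwards. It is also nonnegative for $w=2$, because $d(3)\ge1+\frac23(n-1)r$ implies $7d(3)\ge4d(4)$. For $w\ge2$ we may therefore replace $b+K$ and $b$ by their lower bounds, and (10) follows from the definitions and $d\ge1$. For $w=1$ we have $b=1$ and $K=n-1$, and (10) is an equality.

The sum $d(1)+d(2)+d(3)$ is a polynomial in $r$ with nonnegative coefficients. Its first terms are

$$3+2nr+\Big[n^2+\frac{(n-1)(3n-5)}9\Big]r^2 .$$

It thus exceeds $S(\rho)=3+2nr+n^2r^2$. This completes the proof of Result 3.

**A sufficient condition for all sizes.** With uniform routing, $\kappa\ge1/2$ ensures $\Delta J>0$ for all $n$, $N$ and $\Lambda$.

To see this, let $p=1/[1+\kappa\rho S(\rho)]$ be the probability that an isolated channel is blocked. Define $g(0)=0$ and $g(i+1)-g(i)=(p/\lambda)(1+\rho+\dots+\rho^i)$. In physical time, the generator of an isolated channel maps $g$ to $p-\mathbf 1_{i=N}$. In the bundle, each open channel receives the extra intensity $\lambda K/M$. Stationarity of $\sum_ag(X_a)$ then gives

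$$\Delta J=\lambda\Big\langle\mathbf 1_{M>0}\frac KM\sum_{a\ \mathrm{open}}\big[1-p(1+\rho+\dots+\rho^{X_a})\big]\Big\rangle .$$

For $\kappa\ge1/2$ every bracket is positive, since $S(\rho)>2(1+\rho+\dots+\rho^{N-2})$.

**Two channels with a large threshold.** Some restriction on $n$ and $N$ is needed in Result 3.

**Result 4.** *Let $n=2$, with uniform routing. For every sufficiently large $N$ there are values $\kappa>\kappa_N$ for which $\Delta J$ is positive at low and at high intensity, but negative at some intermediate intensity.*

Positivity at the two ends follows from (3), (4) and (9). By continuity in $\kappa$, it suffices to show that $A<S(\rho)$ at $\kappa=\kappa_N$ for some intensity. We fix $\rho=2r=1-u$ with $u>0$ small, and let $N\to\infty$.

Write $F(i)$ for the value of a function when one channel holds $i$ particles and the other is blocked. Write $F(i,0)$ when the other is empty instead, and put $\nabla F(i)=F(i,0)-F(i)$. With one channel open, $\mathcal L=\mathcal L_1+s\nabla$, where $\mathcal L_1$ describes an isolated channel of unit intensity stopped at $N$.

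For $z<1$, normalizing the occupation times of section 3 gives the distribution

$$\nu_z(i)=\frac{1-z^{N-i}}{(1-z)S(z)},\qquad (1-z)S(z)=N-\frac z{1-z}+O(z^N). \tag{13}$$

We write $\nu_z(F)$ for the mean of $F$ under it. Let $h$ be the mean time to jam. Solving $\mathcal L_1h=-1-s\nabla h$ gives $A=S(r)[1+s\,\nu_r(\nabla h)]$.

Now consider two independent channels of intensity $1/2$, each emptied as soon as it blocks. Their stationary law is $\nu_\rho\otimes\nu_\rho$, and each is emptied at rate $1/[2S(\rho)]$. Their generator differs from $\mathcal L$ only at these events. Applying it to $h$ and averaging gives $\nu_\rho(\nabla h)=S(\rho)$. Hence

$$A-S(\rho)=S(r)S(\rho)\Big[s-\frac1{S(r)}+\frac1{S(\rho)}\Big]+sS(r)\,(\nu_r-\nu_\rho)(\nabla h). \tag{14}$$

By (13),

$$\frac1{S(z)}=\frac{1-z}{N+1}+\frac1{(N+1)^2}+\frac1{N^3(1-z)}+O(N^{-4}).$$

Also $s=r/(N+1)-r/N^3+O(N^{-4})$. So $N$ times the first term of (14) tends to

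$$\frac1{(1-r)u}\Big[\frac1u-\frac1{1-r}-r\Big]\le\frac2{u^2}. \tag{15}$$

For the second term, equation (1) reads $\mathcal LW=-u-r(n_0+K/N)$ at $\kappa=\kappa_N$. Therefore

$$uh=W-rG,\qquad G=\mathbb E\int(n_0+K/N)\,dt,$$

where the integral runs up to the jam.

The function $G$ is bounded uniformly in $N$. Indeed $h\le2N/u$, so the mean number of releases before the jam is at most $2Ns/u\le1/u$. Moreover, the drift of $\rho^{X_a}$ is nonpositive for an occupied open channel and at most $-u/2$ for an empty one. Each open period of a channel thus contributes a mean empty time of at most $2/u$.

Put $\Gamma=\nabla G$. Then $u\nabla h=N-r\Gamma$, so $\nu_\rho(\Gamma)=[N-uS(\rho)]/r\to2/u$. By (13), the second term of (14) equals

$$-\frac{sr}{u(1-r)}\,\Sigma_N,\qquad \Sigma_N=\sum_{y=1}^N(\rho^y-r^y)\,[\Gamma(N-y)-\nu_\rho(\Gamma)]. \tag{16}$$

We bound $\Sigma_N$ from below. With one channel open, $\mathcal L_1G=-\mathbf 1_{i=0}-1/N-s\Gamma$, and the last two terms are $O(1/N)$. Since $\nu_r(\Gamma)-\nu_\rho(\Gamma)=O(1/N)$,

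$$G(0)=S(r)\Big[\nu_r(0)+\frac1N+s\,\nu_r(\Gamma)\Big]\to\frac{2+2r/u}{1-r}=\frac2u .$$

For fixed $i$, an isolated channel goes from $0$ to $i$ in a bounded mean time. It spends a mean time at most $1/(1-r)\le2$ in state $0$. Hence $\liminf G(i)\ge2/u-2$. For fixed $y$, it goes from $N-y$ to $N$ in a bounded mean time, and visits $0$ with exponentially small probability. Hence $G(N-y)\to0$.

Let $Z$ be a free walk started at $0$, with steps $+1$ at rate $1/2$ and $-1$ at rate $r$. Let $\ell_y$ be the mean time that an independent copy, started and reflected at $0$, spends at $0$ before $Z$ reaches $y$. As $N\to\infty$, these two walks describe the bundle started from $(N-y,0)$ up to its first blockage. The Markov property at that blockage and Fatou's lemma give

$$\liminf G(N-y,0)\ge\ell_y+\frac2u-2 .$$

Since $\Gamma$ is bounded and $\sum_y(\rho^y-r^y)\le1/u$, it follows that

$$\liminf\Sigma_N\ge\sum_{y\ge1}(\rho^y-r^y)\,\ell_y-\frac2u .$$

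Finally we let $u$ be small, and denote by $c$ positive absolute constants. As $u\to0$, the process $uZ_{t/u^2}$ converges to a Brownian motion with drift $1/2$. Thus $Z$ stays below $1/u$ until time $u^{-2}$ with probability at least $c$, and $\mathbb E\max(-Z_{u^{-2}},0)\ge c/u$.

The reflected version $\bar Z$ of $Z$ satisfies $\bar Z-Z\ge\max(-Z,0)$, and $\mathbb E(\bar Z_t-Z_t)$ is $r$ times its mean time at $0$ up to $t$. By independence of the two walks, $\ell_y\ge c/u$ for $y\ge1/u$. This gives $\liminf\Sigma_N\ge c/u^2$ for small $u$. Since $Ns\to r$, equations (14)–(16) yield

$$\limsup_{N\to\infty}N\,[A-S(\rho)]\le\frac2{u^2}-\frac c{u^3}.$$

The right side is negative for small $u$, which proves Result 4.

**Many channels with $N=2$.** Result 2 also locates the reversal of efficiency when $\kappa<1/4$. The limit of $\Delta J/n$ is $\lambda-j(\lambda)>0$ below $\lambda_c$, and $2\mu^*-j(\lambda)$ above it. It therefore changes sign exactly once, at $\max(\lambda_c,\lambda_1)$. For $1/16\le\kappa<1/4$ we have $\lambda_1\ge j_{\max}>\lambda_c$, so the reversal occurs at the explicit intensity $\lambda_1=2\mu^*/(1-4\kappa)$.

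## 6. Summary

We have obtained the limiting behaviour of the throughput for all $N_c$ and $N$, including the forms conjectured in [7]. For $N=2,3$ with any number of channels, and for any $N$ with $N_c\ge N^2$, coupling raises the throughput at every intensity exactly when $\mu^*/\mu\ge(N-1)/N^2$. For two channels with a large threshold, this condition does not prevent a loss at intermediate intensity.

For $N=2$, the value $\mu^*/\mu=1/4$ also marks a change in the nature of jamming in a large bundle. At and above it, the throughput saturates continuously. Below it, the bundle transmits almost every particle up to $\lambda_c$, and then drops abruptly to the flux supplied by releases alone.

Several questions remain open. We have bracketed $\lambda_c$ but have no closed form for it when $\mu^*/\mu<1/4$. For $N\ge4$ and $N_c<N^2$, we know only that $\mu^*/\mu\ge(N-1)/N^2$ is necessary and $\mu^*/\mu\ge1/2$ is sufficient. Our proof of the transition uses a monotonicity that is special to $N=2$, so it does not cover larger thresholds or the non-Markovian dynamics simulated in [9].
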